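# The Markov Cluster Process on Undirected Graphs: Convergence and Periodic Orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Markov cluster (MCL) process clusters a weighted graph by alternating two operations on a stochastic matrix: a matrix power, and an entrywise power followed by normalization. It has been conjectured since the early 2000s that the process converges whenever the input graph is undirected.

This paper disproves the conjecture. For every choice of the two exponents and every $\ell\ge2$, we construct a positive symmetric weight matrix whose orbit has minimal period $\ell$. Distinct matrices on the orbit can have almost the largest possible distance. The convergence theory of assignment flows requires a coupling matrix that becomes symmetric after scaling its rows. The MCL process has this structure, but its scaling weights evolve. For integer inflation exponents, we prove convergence whenever the weights stay fixed, which covers vertex-transitive and distance-regular graphs. The counter-examples arise from a delayed feedback that makes the weights oscillate.

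## 1 Introduction

### 1.1 Problem and Motivation

*Graph clustering* asks for a partition of the vertices of a graph into well-connected groups. Van Dongen's MCL algorithm [3, 4] is a standard method for this task, notably for detecting protein families [5]. It repeatedly lets a random walk spread (*expansion*) and then strengthens its likely transitions (*inflation*). The clusters are read off from the limit matrix.

The output is therefore defined only if a limit exists. For directed graphs this can fail, as a directed triangle shows. For undirected graphs, convergence is routinely observed, and van Dongen conjectured that it always holds. The conjecture is stated explicitly in [5].

### 1.2 MCL Process

Fix an integer $e\ge2$ and a real number $r>1$. The usual choice is $e=r=2$. For a nonnegative matrix $A\in\mathbb R^{n\times n}$ with positive row sums, set
$$\mathcal N(A)=\operatorname{Diag}(A\mathbf 1)^{-1}A .$$
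The *MCL process* with input $A$ is
$$P(0)=\mathcal N(A),\qquad P(t+1)=\Phi(P(t)),\qquad \Phi(P)=\mathcal N\big((P^e)^{\odot r}\big), \tag{1.1}$$
where $\odot r$ denotes the entrywise power. The cited papers use the transposed convention.

**Conjecture.** *If $A=A^\top$, then $P(t)$ converges.*

One step of (1.1) comprises both operations. This matters because of the *flip-flop states* found in [3], at which inflation exactly undoes expansion. These states are fixed points of $\Phi$ and count as convergent here.

### 1.3 Objectives

Zern, Zeilmann and Schnörr [10] study *assignment flows*, in which the rows of a stochastic matrix are averaged by a matrix $\Omega$ and driven towards unit vectors. They prove convergence under the assumption
$$\Omega=\operatorname{Diag}(w)^{-1}\widehat\Omega,\qquad \widehat\Omega=\widehat\Omega^\top,\qquad w>0. \tag{1.2}$$
Near integral assignments, that is, stochastic $0/1$ matrices, they describe the flow by the gaps between the dominant entry of each row and the other entries.

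In (1.1), the rows of $P$ are averaged by $\Omega=P^{e-1}$ and then driven towards unit vectors. For symmetric input, (1.2) holds at each time, but $w$ may depend on $t$.

Our first aim is to carry the convergence result over to orbits along which $w$ is constant. Theorem 1 does so for integer $r$.

Our second and main aim is to decide the conjecture. We follow the evolution of $w$ near an integral assignment in a piecewise affine limit, where similar gaps appear. Theorem 2 shows that **the conjecture is false for every $e\ge2$ and $r>1$, and that every period occurs.**

### 1.4 Related Work

Van Dongen [3, 4] analyzed the matrices fixed by both operations and proved local quadratic convergence results. He also showed that symmetric input leads to iterates that are diagonally similar to symmetric matrices. This spectral structure is the evidence for the conjecture given in [5]. We know of no earlier symmetric input for which (1.1) fails to converge, and of no global convergence theorem covering Corollary 1.

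The convergence proof in [10] builds on Losert and Akin [8] and uses a quadratic Lyapunov function. Ours has degree $e+1$. Its monotonicity follows from the convexity argument of Kofidis and Regalia [6] for the higher-order power method. To obtain a single limit point, we replace the entropy estimate of [8, 10] by the Łojasiewicz argument of [1].

Passing from sums of exponentials to minima is known as Maslov dequantization [7] or ultradiscretization [9]. We use this device to find the periodic orbits.

### 1.5 Organization

Section 2 provides two representations of the process, the convergence theorem, and a criterion for the existence of periodic orbits. Section 3 constructs the counter-examples and gives an explicit instance. Section 4 concludes. The longer proofs are collected in Appendix A.

### 1.6 Basic Notation

The vector of ones is $\mathbf 1$, and $\odot$ is the entrywise product. For matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Frobenius inner product and norm. The sign $\propto$ means equality up to a positive scalar. The exponential function is always written $\exp$. We abbreviate
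$$p=e-1,\qquad R=\frac r{r-1},\qquad\text{so that}\quad r(R-1)=R .$$
For a finite family $(x_k)$ and $\varepsilon>0$, set
$$\min\nolimits^\varepsilon_k x_k=-\varepsilon\log\sum_k\exp(-x_k/\varepsilon),$$
and let $\min^0=\min$.

## 2 Properties of the MCL Process

### 2.1 Representation of the Process

**Proposition 1 (symmetric parametrization).** *Let $A$ be symmetric, $w=A\mathbf 1$ and $P=\mathcal N(A)$. Then every power of $P$ has the form (1.2). The matrix*
$$\Psi(A)=\big(\operatorname{Diag}(w)P^e\big)^{\odot r} \tag{2.1}$$
*is symmetric, and $\Phi(\mathcal N(A))=\mathcal N(\Psi(A))$.*

*Proof.* The matrix $\operatorname{Diag}(w)P^k=A(\operatorname{Diag}(w)^{-1}A)^{k-1}$ is symmetric. The row factors $w_x^r$ in (2.1) cancel under $\mathcal N$. ∎

Thus $P(t)=\mathcal N(\Psi^t(A))$, and the weights at time $t$ are $\Psi^t(A)\mathbf 1$.

### 2.2 Convergence to Equilibria

In this subsection, $A$ is symmetric and irreducible with positive diagonal. All $P(t)$ are then irreducible.

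**Theorem 1 (convergence for fixed weights).** *Let $r\ge2$ be an integer. Suppose there is a single vector $w>0$ such that $\operatorname{Diag}(w)P(t)$ is symmetric for all $t$. Then $P(t)$ converges to a fixed point of $\Phi$.*

*Proof.* See Appendix A.1.

**Corollary 1 (homogeneous graphs).** *Let $r\ge2$ be an integer. The MCL process converges in each of the following cases.*

*(a) The automorphism group of the weighted graph $A$ is transitive on the vertices.*

*(b) The entry $A_{xy}$ depends only on the distance of $x$ and $y$ in a distance-regular graph.*

*Proof.* Each property implies constant row sums and is preserved by $\Psi$. For (b), preservation holds because the Bose–Mesner algebra is closed under ordinary and entrywise products. Apply Theorem 1 with $w=\mathbf 1$. ∎

### 2.3 The Process Near Integral Assignments

We now allow the weights to move. Let $I$ be a finite set of *types*, and take $N_i\ge1$ vertices of type $i$. For $\varepsilon>0$ and a symmetric matrix $a\in\mathbb R^{I\times I}$, define a positive symmetric matrix by
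$$A[a]_{xy}=\frac{\exp(-a_{ij}/\varepsilon)}{N_iN_j},\qquad x\text{ of type }i,\quad y\text{ of type }j .$$

A *path* $\gamma:i\to j$ is any sequence $(k_0,\dots,k_e)$ in $I$ with $k_0=i$ and $k_e=j$. Its *interior vertices* are $k_1,\dots,k_p$. For $\varepsilon\ge0$ and $\nu\in\mathbb R^I$, put $\varphi^\varepsilon_i=\min^\varepsilon_l a_{il}$ and
$$T_{\varepsilon,\nu}(a)_{ij}=\nu_i+\nu_j+r\,\min\nolimits^\varepsilon_{\gamma:i\to j}\Big(\sum_{s=1}^{e}a_{k_{s-1}k_s}-\sum_{s=1}^{p}\varphi^\varepsilon_{k_s}\Big). \tag{2.2}$$

**Proposition 2 (logarithmic parametrization).** *If $\nu_i=(r-1)\varepsilon\log N_i$ for all $i$, then $\Psi(A[a])=A[T_{\varepsilon,\nu}(a)]$.*

*Proof.* Let $F_{ij}=\exp(-a_{ij}/\varepsilon)$ and $F_i=\sum_jF_{ij}=\exp(-\varphi_i^\varepsilon/\varepsilon)$. For $x$ of type $i$ and $y$ of type $j$, we have $w_x=F_i/N_i$ and $P_{xy}=F_{ij}/(F_iN_j)$. Hence
$$N_iN_j\,\Psi(A[a])_{xy}=(N_iN_j)^{1-r}\Big(\sum_{\gamma:i\to j}\frac{F_{k_0k_1}\cdots F_{k_{p}k_e}}{F_{k_1}\cdots F_{k_p}}\Big)^r .$$
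Apply $-\varepsilon\log$ to both sides. ∎

The map $T_{0,\nu}$ is piecewise affine. Write $\varphi_i=\varphi_i^0$ and define the *gaps*
$$c_{ij}=a_{ij}-\varphi_i .$$
We call $a$ *regular* if each row $i$ has its minimum at a unique index $z(i)$, and each minimum over paths in (2.2), for $\varepsilon=0$, is attained at a unique path. Near a regular point, $T_{0,\nu}$ is affine. As $\varepsilon\to0$, the transition matrix $(F_{ij}/F_i)$ between types tends to the integral assignment $i\mapsto z(i)$.

An $\ell$-periodic orbit of regular points is called *nondegenerate* if the linearized recursion has no nonzero $\ell$-periodic solution.

**Proposition 3 (lifting periodic orbits).** *Suppose $T_{0,\nu}$ has a regular, nondegenerate $\ell$-periodic orbit $a(t)$ along which some gap takes $\ell$ distinct values. Then there is a positive symmetric input whose MCL process has minimal period $\ell$.*

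*Proof.* Adding a constant $b$ to every $\nu_i$ and subtracting $2b/(r-1)$ from every $a_{ij}(t)$ preserves the hypotheses. So assume $\nu\ge0$ and set
$$N_i=\Big\lceil\exp\frac{\nu_i}{(r-1)\varepsilon}\Big\rceil,\qquad \nu_i^\varepsilon=(r-1)\varepsilon\log N_i .$$
Then $\nu^\varepsilon\to\nu$ as $\varepsilon\to0$.

On compact sets where the minimizer is unique, $\min^\varepsilon\to\min$ in $C^1$. Therefore, on a small closed ball around $a(0)$, the iterate $T^\ell_{\varepsilon,\nu^\varepsilon}$ converges in $C^1$ to the affine map
$$T_{0,\nu}^\ell(a)=a(0)+J(a-a(0)).$$
Nondegeneracy says that $\mathrm{Id}-J$ is invertible. The maps
$$a\mapsto a+(\mathrm{Id}-J)^{-1}\big(T^\ell_{\varepsilon,\nu^\varepsilon}(a)-a\big)$$
converge in $C^1$ to the constant $a(0)$. For small $\varepsilon$ they are contractions of the ball into itself. Their fixed points $a^\varepsilon$ satisfy $T^\ell_{\varepsilon,\nu^\varepsilon}(a^\varepsilon)=a^\varepsilon$ and tend to $a(0)$.

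By Propositions 1 and 2, the MCL process with input $A[a^\varepsilon]$ is $\ell$-periodic. For $x$ of type $i$,
$$-\varepsilon\log\sum_{y\text{ of type }j}P(t)_{xy}\longrightarrow c_{ij}(t).$$
Hence $P(0),\dots,P(\ell-1)$ are distinct for small $\varepsilon$. ∎

## 3 Counter-Examples and Discussion

### 3.1 Constructing Orbits of Arbitrary Period

We look for orbits of $T_{0,\nu}$ in the form
$$a_{ij}(t)=\rho_{ij}(t)+h_i(t)+h_j(t),\qquad \rho_{ij}=\rho_{ji},\qquad \rho_{ii}=0 . \tag{3.1}$$
Given further sequences $\mu_i(t)$, define the *cost* of a path $\gamma:i\to j$ by
$$W_t(\gamma)=\sum_{s=1}^e\rho_{k_{s-1}k_s}(t)+2\sum_{s=1}^p\mu_{k_s}(t)-p\big(\mu_i(t)+\mu_j(t)\big). \tag{3.2}$$
The cost does not change if the same constant is added to all $\mu_i$.

**Lemma 1 (orbit equations).** *Suppose that for all $i,j,t$,*
$$\rho_{ij}(t+1)=r\min_{\gamma:i\to j}W_t(\gamma), \tag{3.3a}$$
$$h_i(t)-2\mu_i(t)=\min_l\big(\rho_{il}(t)+h_l(t)\big), \tag{3.3b}$$
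$$h_i(t+1)=r\big(h_i(t)+p\mu_i(t)\big)+\nu_i, \tag{3.3c}$$
*and that all minimizers are unique. Then (3.1) is a regular orbit of $T_{0,\nu}$ with the same minimizers, and $c_{ii}=2\mu_i$.*

*Proof.* By (3.3b), $\varphi_i=2h_i-2\mu_i$. The bracket in (2.2) therefore equals
$$W_t(\gamma)+(h_i+p\mu_i)+(h_j+p\mu_j).$$
Now use (3.3a) and (3.3c). ∎

Fix $\ell\ge2$. Choose an integer $m$ with
$$\ell\mid m-1,\qquad r^{m-1}\ge4, \tag{3.4}$$
and let $I=\{0,1,\dots,m+1\}$. Put $\kappa=er$ and $\Gamma=pr^m$. Then $\kappa>2$ and $\Gamma\ge2\kappa$.

In the orbit we construct, only row and column $0$ depend on time. Their oscillation is passed along the entries $(0,1),(0,2),\dots,(0,m)$ and is multiplied by $r$ at each step. It then acts back through the normalization of row $0$, whose dominant entry is $(0,m)$. By (3.4), the delay is a multiple of the period, and the feedback loop reduces to the following tent map.

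**Lemma 2 (scalar recursion).** *The recursion*
$$q(t+1)=\kappa q(t)-\Gamma\min\{q(t),0\}-(\kappa-1) \tag{3.5}$$
*has an $\ell$-periodic solution with $\ell$ distinct nonzero values, exactly one of which is negative.*

*Proof.* Set
$$y=\frac{\kappa-\kappa^{1-\ell}}{\Gamma-\kappa+\kappa^{1-\ell}}\in(0,1),\qquad q(t)=1-\kappa^{t-\ell}(1+y),\quad 1\le t\le\ell .$$
These values decrease strictly. Moreover, $q(\ell-1)=1-(1+y)/\kappa>0$ and $q(\ell)=-y<0$. Equation (3.5) is immediate for $1\le t<\ell$. For $t=\ell$, its right-hand side is $(\Gamma-\kappa)y-\kappa+1$, which equals $q(1)$ by the choice of $y$. ∎

**Proposition 4 (periodic orbit).** *Let $q$ be given by Lemma 2. For some $\nu$, system (3.3) has an $\ell$-periodic solution for which $\mu_0(t)-q(t)$ is constant and all minimizers are unique. For $i\le j$, the minimizing path is*
$$\gamma_{ij}(t)=\begin{cases}(i,i,\dots,i),& j=i,\\ (0,\dots,0,1),& (i,j)=(0,1)\text{ and }q(t)<0,\\ (i,j,\dots,j),& j=i+1\text{ otherwise},\\ (i,j-1,j,\dots,j),& j\ge i+2.\end{cases} \tag{3.6}$$
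*The minimizers in (3.3b) are*
$$z(i)=m\quad(i<m),\qquad z(m)=z(m+1)=m+1. \tag{3.7}$$

*Proof.* See Appendix A.2.

**Proposition 5 (nondegeneracy).** *The orbit of $T_{0,\nu}$ given by Proposition 4 and Lemma 1 is nondegenerate.*

*Proof.* See Appendix A.3.

**Theorem 2 (failure of convergence).** *Let $e\ge2$ and $\ell\ge2$ be integers, and let $r>1$ and $\delta>0$. There are $n$ and a symmetric matrix $A\in\mathbb R^{n\times n}$ with positive entries whose MCL process satisfies $P(t+\ell)=P(t)$ for all $t\ge0$, and*
$$\frac1n\sum_{x,y}\big|P(s)_{xy}-P(t)_{xy}\big|>2-\delta\qquad\text{whenever } s\not\equiv t \pmod \ell . \tag{3.8}$$

For comparison, the left-hand side of (3.8) is at most $2$ for any two stochastic matrices.

*Proof.* Along the orbit of Proposition 4, the gap $c_{00}=2\mu_0$ takes $\ell$ distinct values. Propositions 3 and 5 give a positive symmetric matrix $A_0\in\mathbb R^{n_0\times n_0}$ whose process $Q(t)$ has minimal period $\ell$.

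Matrix powers, entrywise powers and $\mathcal N$ all commute with Kronecker products. So the input $A=A_0^{\otimes k}$, of size $n=n_0^k$, generates $P(t)=Q(t)^{\otimes k}$. For $s\not\equiv t$ we have $Q(s)\ne Q(t)$, and hence
$$\alpha_{st}=\frac1{n_0}\sum_{x,y}\sqrt{Q(s)_{xy}Q(t)_{xy}}<1 .$$
This quantity is multiplicative under Kronecker products. Since $|u-v|\ge u+v-2\sqrt{uv}$ for $u,v\ge0$, the left-hand side of (3.8) is at least $2-2\alpha_{st}^k$. Take $k$ large. ∎

### 3.2 Example, Discussion

**Example 1 (standard parameters).** Let $e=r=2$, $\ell=2$ and $m=3$. After rescaling, one instance of the construction is
$$\nu=(-607,-524,-460,-300,0),\qquad a(0)=\begin{pmatrix}972&895&863&859&1031\\895&792&744&664&804\\863&744&680&560&660\\859&664&560&400&300\\1031&804&660&300&0\end{pmatrix}.$$
The matrix $a(1)$ arises by replacing row and column $0$ with $(956,885,883,819,1111)$. One can check by hand that the map
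$$T_{0,\nu}(a)_{ij}=\nu_i+\nu_j+2\min_k\big(a_{ik}+a_{kj}-\min_la_{kl}\big)$$
exchanges $a(0)$ and $a(1)$, with the unique minimizers (3.6) and (3.7). For instance, the five candidates for the entry $(0,2)$ at time $0$ are $976,975,983,1119,1691$, and $-607-460+2\cdot975=883$.

By the proof of Proposition 3, for every sufficiently large integer $N$ there is an orbit of period two on a weighted graph with five vertex classes of sizes $1,N^{83},N^{147},N^{307},N^{607}$.

**Remark 1 (role of the weights).** Every matrix on our periodic orbits has the form (1.2). Thus (1.2) at each time does not imply convergence, and no function can increase strictly along all nonstationary steps with symmetric input. For integer $r$, Theorem 1 shows that the normalized weights must vary along any such periodic orbit.

**Remark 2 (scope).** The graphs are very large and have real weights. We have not tried to minimize their size. The orbits are also unstable: the linearization in Appendix A.3 multiplies variations of $c_{mm}$ by $er$ at each step. Theorem 2 therefore leaves open whether the process converges for almost every symmetric input, or for every unweighted graph.

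## 4 Conclusion

Symmetry of the input does not guarantee convergence of the MCL process, for any choice of its exponents. The row-scaled symmetry that makes assignment flows converge has the same effect here if the scaling is constant in time and the inflation exponent is an integer. When the scaling evolves, it can sustain oscillations of any period. A general convergence guarantee for MCL must therefore restrict the input or exclude an exceptional set.

## Appendix A: Proofs

### A.1 Proof of Theorem 1

**Normalization.** Let
$$M(t)\propto\operatorname{Diag}(w)^{1/2}P(t)\operatorname{Diag}(w)^{-1/2},$$
with a scalar factor chosen below. This matrix is symmetric and nonnegative.

The matrix $(\operatorname{Diag}(w)P(t)^e)^{\odot r}$ is symmetric and normalizes to $P(t+1)$. Its vector of row sums is thus stationary for $P(t+1)$. By irreducibility, this vector is proportional to $w$. It follows that
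$$M(t+1)_{xy}\propto(w_xw_y)^{(r-1)/2}\,\big((M(t)^e)_{xy}\big)^r . \tag{A.1}$$

Put $\beta_{xy}=(w_xw_y)^{(r-1)/(2r+2)}$ and write $M=\beta\odot C^{\odot r}$ with $C\ge0$. Choose the scalar factor so that $Y=C^{\odot(r+1)/2}$ has $\|Y\|=1$. With primes denoting time $t+1$, relation (A.1) becomes
$$\beta\odot M^e=\lambda C'\qquad\text{for some }\lambda=\lambda(t)>0. \tag{A.2}$$

**Lyapunov function.** On the unit sphere of symmetric matrices, define
$$f(Y)=\operatorname{tr}\Big[\big(\beta\odot|Y|^{\odot 2r/(r+1)}\big)^{e+1}\Big],$$
so that $f(Y(t))=\operatorname{tr}M(t)^{e+1}$. This function is semialgebraic. It is $C^1$ because $2r/(r+1)>1$.

If $e$ is odd, $M\mapsto\operatorname{tr}M^{e+1}$ is convex on all symmetric matrices. If $e$ is even, it is convex on the positive semidefinite cone. In that case the cone contains $M(t)$ for $t\ge1$, by (A.1) and the Schur product theorem. In both cases, for $t\ge1$,
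$$f(Y')-f(Y)\ge(e+1)\langle M^e,M'-M\rangle=(e+1)\lambda\big(1-\langle C',C^{\odot r}\rangle\big).$$

For $u,v\ge0$, the weighted AM–GM inequality gives $(r-1)u^{r+1}+2(uv)^{(r+1)/2}\ge(r+1)u^rv$. Equivalently,
$$v^{r+1}+ru^{r+1}-(r+1)u^rv\ge\big(v^{(r+1)/2}-u^{(r+1)/2}\big)^2 .$$
Summing this with $u=C_{xy}$ and $v=C'_{xy}$ yields
$$f(Y')-f(Y)\ge\frac{(e+1)\lambda}{r+1}\,\|Y'-Y\|^2. \tag{A.3}$$

By (A.2), the Euclidean gradient of the expression defining $f$ is
$$\frac{2r(e+1)\lambda}{r+1}\;C^{\odot(r-1)/2}\odot C'.$$
Replacing $C'$ by $C'-C$ changes it by a multiple of $Y$, which is normal to the sphere. Also,
$$u^{(r-1)/2}|v-u|\le\big|v^{(r+1)/2}-u^{(r+1)/2}\big|.$$
Hence the gradient on the sphere satisfies $\|\operatorname{grad}f(Y)\|\le\frac{2r(e+1)\lambda}{r+1}\|Y'-Y\|$. With (A.3), we obtain
$$f(Y')-f(Y)\ge\frac1{2r}\,\|\operatorname{grad}f(Y)\|\,\|Y'-Y\|. \tag{A.4}$$

**Convergence.** Let $Y^*$ be an accumulation point. Then $\Delta_t=f(Y^*)-f(Y(t))$ decreases to $0$ for $t\ge1$. If $\Delta_t=0$ for some $t\ge1$, then (A.3) shows that the sequence is eventually constant.

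Otherwise we use the Łojasiewicz inequality for $C^1$ semialgebraic functions [2], applied to $f(Y/\|Y\|)$. It provides $\theta\in(0,1)$, $b>0$ and a ball $U$ around $Y^*$ such that
$$|f(Y)-f(Y^*)|^\theta\le b\,\|\operatorname{grad}f(Y)\|\qquad\text{for } Y\in U,\ \|Y\|=1 .$$
If $Y(t)\in U$, then concavity of $x\mapsto x^{1-\theta}$ and (A.4) give
$$\|Y(t+1)-Y(t)\|\le\frac{2rb}{1-\theta}\big(\Delta_t^{1-\theta}-\Delta_{t+1}^{1-\theta}\big).$$
Start at a time when both $\|Y(t)-Y^*\|$ and $\Delta_t$ are sufficiently small. Summing the last inequality shows that the sequence never leaves $U$ and has finite length.

Thus $M(t)$ tends to a nonzero matrix. We recover $\operatorname{Diag}(w)P(t)$ by scaling $\operatorname{Diag}(w)^{1/2}M(t)\operatorname{Diag}(w)^{1/2}$ to have entry sum $\sum_xw_x$. So $P(t)$ converges, and its limit is a fixed point because $\Phi$ is continuous. ∎

### A.2 Proof of Proposition 4

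We first solve (3.3a) by adding one type at a time. We then choose $h$ and $\nu$. All sequences below are $\ell$-periodic.

**Step 1: two types.** On $\{0,1\}$, set
$$\mu_0(t)=q(t),\qquad\mu_1=0,\qquad\rho_{01}(t)=p\sum_{s\ge0}r^{-s}|q(t+s)| .$$
Then
$$\rho_{01}(t)>p|q(t)|,\qquad\rho_{01}(t+1)=r\big(\rho_{01}(t)-p|q(t)|\big). \tag{A.5}$$
A constant path has cost $0$. Any other closed path has cost at least $2\rho_{01}-2p|q|>0$. A path from $0$ to $1$ has cost at least $\rho_{01}-p|q|$, with equality exactly when all its interior vertices are the type with the smaller value of $\mu$. Since $q(t)\neq0$, this proves (3.3a) on $\{0,1\}$, with the unique minimizers (3.6).

**Step 2: adding a type.** Let $2\le j\le m+1$. Suppose (3.3a) holds on $\{0,\dots,j-1\}$ with the unique minimizers (3.6), and that all $\mu_i$ and $\rho_{ik}$ with $i,k\ge1$ are constant in time. Shift $\mu$ by a constant so that $\mu_{j-1}=0$.

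For a large number $g$, define
$$\mu_j=-g,\qquad\rho_{j-1,j}=Rpg,$$
and, for $i\le j-2$,
$$\rho_{ij}(t+1)=rW_t(i,j-1,j,\dots,j)=(Rp+2r)g+r\big(\rho_{i,j-1}(t)-p\mu_i(t)\big). \tag{A.6}$$
The new data are constant in time for $i\ge1$.

Below, $O(1)$ denotes terms bounded independently of $g$ and $t$. Call a step of a path a *crossing* if exactly one of its ends is $j$. In (3.2), a crossing contributes $Rpg$ if its other end is $j-1$, and $(Rp+2r)g+O(1)$ otherwise. All other steps contribute $O(1)$. There are three cases.

*(a) Both endpoints are smaller than $j$.* A path that visits $j$ has at least two crossings, so its cost is at least $2(R-1)pg+O(1)$. For large $g$, the previous minima and minimizers are unchanged.

*(b) Both endpoints equal $j$.* The constant path has cost $0$. Every other path has cost at least $2Rpg+O(1)$.

*(c) The path leads from $i<j$ to $j$.* If exactly $d$ of its interior vertices differ from $j$, its cost is
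$$-pg+2dg+(\text{contribution of the crossings})+O(1),$$
and there is at least one crossing.

For $i=j-1$ and large $g$, the unique minimizer is $(j-1,j,\dots,j)$. Its cost is exactly $(R-1)pg$, and $r(R-1)pg=\rho_{j-1,j}$ as required.

For $i\le j-2$, the only path with $d=0$ is $(i,j,\dots,j)$. The coefficient of $g$ in its cost is $(R-1)p+2r$. For $d\ge1$, the coefficient is at least $(R-1)p+2$, with equality only for $(i,j-1,j,\dots,j)$. Since $r>1$, the latter path is the unique minimizer for large $g$. Equation (3.3a) then holds by (A.6).

By induction, (3.3a) and (3.6) hold on all of $I$.

**Step 3: equation (3.3b).** Let $g$ now denote the parameter used for the last type $m+1$, which we may still increase. Shift $\mu$ so that $\mu_{m+1}=0$. Then $\mu_m=g$, and for $i,l\le m$ we have $\mu_i=g+O(1)$ and $\rho_{il}=O(1)$. Define
$$h_{m+1}=0,\qquad h_m=\rho_{m,m+1}+2\mu_m=(Rp+2)g,$$
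$$h_i=h_m+\rho_{im}+2\mu_i=(Rp+4)g+O(1)\qquad(i<m). \tag{A.7}$$
Up to $O(1)$, the quantities $\rho_{il}+h_l$ are as follows.

| | $l<m$ | $l=m$ | $l=m+1$ |
|---|---|---|---|
| $i<m$ | $(Rp+4)g$ | $(Rp+2)g$ | $(Rp+2r)g$ |
| $i=m$ | $(Rp+4)g$ | $(Rp+2)g$ | $Rpg$ |
| $i=m+1$ | $(2Rp+2r+4)g$ | $(2Rp+2)g$ | $0$ |

For large $g$, each row has its unique minimum at the index (3.7). By the definition of $h$, this minimum is exactly $h_i-2\mu_i$.

**Step 4: equation (3.3c).** For $i\ge1$, both $h_i$ and $\mu_i$ are constant, and (3.3c) defines $\nu_i$. It remains to show that $h_0(t+1)-r(h_0(t)+p\mu_0(t))$ is constant.

Write $\doteq$ for equality up to a term independent of $t$, and set
$$E_j(t)=\rho_{0j}(t+1)-r\rho_{0j}(t)+rp\,q(t).$$
By (A.5), $E_1(t)=2rp\min\{q(t),0\}$. For $j\ge2$, equation (A.6) gives
$$\rho_{0j}(t+1)\doteq r\big(\rho_{0,j-1}(t)-pq(t)\big),$$
and therefore $E_j(t+1)\doteq rE_{j-1}(t)$. Using $\ell\mid m-1$, we get
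$$E_m(t)\doteq2\Gamma\min\{q(t-m+1),0\}=2\Gamma\min\{q(t),0\}.$$
By (A.7), $h_0\doteq\rho_{0m}+2q$. Consequently,
$$h_0(t+1)-r\big(h_0(t)+p\mu_0(t)\big)\doteq2q(t+1)-2\kappa q(t)+E_m(t).$$
The right-hand side is constant by (3.5). This defines $\nu_0$. ∎

### A.3 Proof of Proposition 5

Near the orbit, the minimizers (3.6) and (3.7) do not change. For $i\le j$, equation (2.2) therefore reads
$$c_{ij}(t+1)=\nu_i+\nu_j+r\sum_{s=1}^ec_{k_{s-1}k_s}(t)-\big(\varphi_i(t+1)-r\varphi_i(t)\big), \tag{A.8}$$
where $(k_0,\dots,k_e)=\gamma_{ij}(t)$. These paths are nondecreasing, so only gaps $c_{kl}$ with $i\le k\le l$ occur.

Let $\delta a(t)$ be an $\ell$-periodic solution of the linearized recursion, with induced variations $\delta c$ and $\delta\varphi$. We show by downward induction on $i$ that
$$\delta\varphi_i=0\qquad\text{and}\qquad\delta c_{ij}=0\quad(j\ge i).$$
By symmetry of $\delta a$, this gives $\delta a=0$. We repeatedly use that a periodic sequence with $x(t+1)=bx(t)$ and $b>1$ vanishes.

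Assume the claim for all larger indices, and write
$$\xi_j=\delta c_{ij},\qquad\eta(t)=\delta\varphi_i(t+1)-r\,\delta\varphi_i(t).$$
Let $\chi(t)=1$ if $i=0$ and $q(t)<0$, and let $\chi(t)=0$ otherwise. Then $\xi_{z(i)}=0$. For indices in $I$, equations (A.8) and (3.6) give
$$\begin{aligned}\xi_i(t+1)&=\kappa\,\xi_i(t)-\eta(t),\\ \xi_{i+1}(t+1)&=r\,\xi_{i+1}(t)+rp\,\chi(t)\xi_i(t)-\eta(t),\\ \xi_j(t+1)&=r\,\xi_{j-1}(t)-\eta(t),\qquad j\ge i+2.\end{aligned} \tag{A.9}$$
It suffices to prove $\eta=0$. Indeed, periodicity then gives $\delta\varphi_i=0$, and (A.9) gives $\xi_i=\xi_{i+1}=\dots=0$ in turn.

If $i=m+1$, then $z(i)=i$, and the first line of (A.9) yields $\eta=0$.

Let $i\le m$, so that $z=z(i)\ge i+1$. For $j\ge i+1$, put
$$\zeta_j(t)=\xi_j(t+1)-r\xi_j(t)+\eta(t).$$
By (A.9), $\zeta_{i+1}=rp\chi\xi_i$, and $\zeta_j(t+1)=r\zeta_{j-1}(t)$ for $j\ge i+2$. Since $\xi_z=0$, we obtain
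$$\eta(t)=\zeta_z(t)=p\,r^{z-i}\,(\chi\xi_i)(t-z+i+1).$$
For $i\ge1$ we have $\chi=0$, so $\eta=0$.

For $i=0$ we have $z=m$. Periodicity and $\ell\mid m-1$ give $\eta=\Gamma\chi\xi_0$, and hence
$$\xi_0(t+1)=\big(\kappa-\Gamma\chi(t)\big)\xi_0(t).$$
The product of these factors over one period is $\kappa^{\ell-1}(\kappa-\Gamma)$. It is negative and so differs from $1$. Therefore $\xi_0=0$ and $\eta=0$. ∎
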